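\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hS}{\widehat S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Schauder estimates up to the boundary in Hilbert spaces]{Schauder estimates up to the boundary for Dirichlet problems in separable Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

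\begin{abstract}
We prove Schauder estimates up to a curved boundary for the Dirichlet problems driven by the Gross Laplacian and by the Ornstein--Uhlenbeck operator of the Malliavin calculus. For the Gross Laplacian the estimates are global on every ball. For the Ornstein--Uhlenbeck operator with drift $-\kappa x$, global $C^{2+\alpha}$ regularity on an infinite dimensional centered ball holds if and only if the bottom of the Dirichlet spectrum is larger than $(2+\alpha)\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a positive, self-adjoint, trace class operator on a real separable Hilbert space $\X$, and let $\{W(t)\}_{t\ge0}$ be an $\X$-valued Wiener process with covariance $Q$. Given $\kappa\ge0$, denote by $X(t,x)$ the solution of
\begin{equation}\label{SDE}
dX(t,x)=-\kappa X(t,x)\,dt+dW(t),\qquad X(0,x)=x\in\X .
\end{equation}
Its Kolmogorov operator is
\[
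L\varphi(x)=\frac12\Tr[Q\D^2\varphi(x)]-\kappa\scal{x}{\D\varphi(x)} .
\]
This is (one half of) the Gross Laplacian when $\kappa=0$, and the Ornstein--Uhlenbeck operator of the Malliavin calculus when $\kappa>0$. For an open set $\OO\subseteq\X$ and $\lambda>0$ we are concerned with the Dirichlet problem
\begin{equation}\label{Dir}
\lambda u-Lu=f\ \text{ in }\OO,\qquad u=g\ \text{ on }\partial\OO .
\end{equation}
As is customary in infinite dimension, by the solution of \eqref{Dir} we mean the function
\begin{equation}\label{sol}
u(x):=\E\left[\int_0^{\tau_x}e^{-\lambda t}f(X(t,x))\,dt+e^{-\lambda\tau_x}g(X(\tau_x,x))\right],\qquad x\in\ol\OO,
\end{equation}
where $\tau_x:=\inf\{t\ge0: X(t,x)\notin\OO\}$ and the last term is zero if $\tau_x=+\infty$. We ask whether Kellogg's theorem holds for \eqref{Dir}: if $f$ is $\alpha$-H\"older continuous and $g$ and $\partial\OO$ are of class $C^{2+\alpha}$, are the second derivatives of $u$ along $Q^{1/2}(\X)$ bounded and $\alpha$-H\"older continuous along $Q^{1/2}(\X)$, up to the boundary?

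In finite dimension this is a classical fact (see \cite[Chapter 6]{GT} and \cite{Kry}), but the classical constants depend on the dimension and on the smallest eigenvalue of $Q$. In infinite dimension the case $\OO=\X$ is well understood. After the work of Gross \cite{Gro} and Piech \cite{Pie}, Schauder estimates were proved in \cite{CDP,PZ} for the Gross Laplacian, in \cite{CL} for the operator of the Malliavin calculus, and in \cite{BF,LR} for wider classes of operators. Much less is known in the presence of a boundary. Existence, uniqueness and interior regularity results for Dirichlet problems can be found in \cite{DGZ,Gro,Tal,VM}. The closest result to ours is due to Priola \cite{Pri}, who used an explicit formula to prove an optimal Schauder theorem in a half-space. In \cite{DL10} Da Prato and Lunardi pointed out that no regularity up to the boundary was known even for balls. In \cite{DL13} they obtained $W^{2,2}$ regularity with respect to the invariant Gaussian measure, for $\kappa=1/2$, under a curvature condition. That condition holds for small balls and fails for centered balls whose squared radius exceeds $\Tr Q$. As far as we know, no Schauder estimate up to a curved boundary is available for \eqref{Dir}, not even a local one.

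In this paper we prove such estimates. Locally, they hold in every domain of class $C^{2+\alpha}$ (Theorem \ref{T-local}). Globally, they follow from one moment bound for the exit time (Theorem \ref{T-global}), which we check under geometric assumptions (Theorem \ref{T-geom}). In particular they hold for the Gross Laplacian on all balls and ellipsoids, for every $\alpha\in(0,1)$. For $\kappa>0$ and a centered ball we find the exact range of admissible exponents (Theorem \ref{T-ball}).

There are two obstacles. The first is that H\"older continuity along $Q^{1/2}(\X)$, which is the right assumption on $f$ in the whole space, does not suffice even in a half-space (see Section \ref{S-ex}). So the error terms produced by flattening the boundary cannot be absorbed in that norm. We absorb them in a norm that measures increments along the paths of the diffusion. The second obstacle is that $Q$ is compact, so the noise in the normal direction is arbitrarily weak at suitable points of a sphere. Near those points we work at a scale adapted to the degeneracy, after subtracting from $u$ a multiple of the defining function of $\OO$.

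Those points resemble the characteristic points of parabolic and degenerate elliptic problems in $\R^n$, where smoothness is known to depend on the curvature of the boundary; see Kondrat'ev \cite{Kon}, Kohn and Nirenberg \cite{KN}, and Dong \cite{Don}. The link between square root boundaries and Ornstein--Uhlenbeck eigenvalues, which we use, goes back to Breiman \cite{Bre}. We do not treat variable covariances, which are allowed in \cite{Pri}. Nor do we treat drifts given by unbounded operators, for which spheres may contain irregular points (see \cite{DGZ}).

Section \ref{S-hyp} contains the assumptions and the statements. In Section \ref{S-half} we prove a dimension-free estimate in a half-space, and in Section \ref{S-curved} we transfer it to curved boundaries. Section \ref{S-exit} deals with the moments of $\tau_x$. The main theorems are proved in Section \ref{S-main} and illustrated in Section \ref{S-ex}. Appendix \ref{S-app} recalls a continuity property of exit times.

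{\footnotesize
\subsection*{Notations}
All Hilbert spaces are real and separable, with norm $|\cdot|$ and inner product $\scal\cdot\cdot$. Products carry the Hilbert product norm. The open ball with center $x$ and radius $a$ is $B(x,a)$, and $B_a:=B(0,a)$. Fr\'echet derivatives are denoted by $\D$ and $\D^2$. The symbols $C_b^\alpha$ and $C_b^{2+\alpha}$ stand for the usual spaces of bounded H\"older functions, with norms $\|\cdot\|_\alpha=\|\cdot\|_\infty+[\cdot]_\alpha$ and $\|\cdot\|_{2+\alpha}$. They refer to the norm of the ambient space, and Fr\'echet derivatives are measured in operator norm. The Hilbert--Schmidt norm is $\|\cdot\|_{\rm HS}$. We fix an orthonormal basis $\{e_n\}$ of $\X$ with $Qe_n=q_ne_n$. The constants $c,C>0$ may change from line to line.\par}

\section{Hypotheses and main results}\label{S-hyp}

\begin{hyp}\label{H}
Let $\alpha\in(0,1)$ and $\lambda>0$.
\begin{enumerate}[\rm(i)]
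\item $Q$ is self-adjoint, non-negative, injective and of trace class. We set $R:=Q^{1/2}$.
\item $\OO=\{\rho>0\}\neq\emptyset$, where $\rho\in C_b^{2+\alpha}(\X)$ and $\D\rho\ne0$ on $\{\rho=0\}$.
\item Either $\kappa=0$, or $\kappa>0$ and $\OO$ is bounded.
\end{enumerate}
We denote by $N$ an upper bound for $\Tr Q+\|\rho\|_{2+\alpha}+\kappa+\sup_{x\in\OO}\kappa|x|$.
\end{hyp}

We use differentiability along the directions of the noise in the sense of Gross \cite{Gro}, as in \cite{BF,CL}. It is convenient to define it for a general operator.

\begin{defi}
Let $S:U\to E$ be a bounded linear operator between Hilbert spaces and let $D\subseteq E$ be open. A function $\varphi:D\to\R$ is twice differentiable along $S$ if, for each $x\in D$, the map $h\mapsto\varphi(x+Sh)$ is twice Fr\'echet differentiable near $0\in U$. Its gradient and Hessian at $0$ are denoted by $\nabla_S\varphi(x)$ and $\nabla^2_S\varphi(x)$. We write $\varphi\in C_S^{2+\alpha}(\ol D)$ if, in addition, $\varphi$, $\nabla_S\varphi$ and $\nabla_S^2\varphi$ have continuous extensions to $\ol D$ (the last one in operator norm) and
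\[
\|\varphi\|_{C_S^{2+\alpha}(\ol D)}:=\sup_D|\varphi|+\sup_D|\nabla_S\varphi|+\sup_D\|\nabla^2_S\varphi\|_{\rm HS}+[\nabla_S^2\varphi]_{\alpha,S,D}<+\infty,
\]
where
\[
[\nabla_S^2\varphi]_{\alpha,S,D}:=\sup_{\substack{x,\,x+Sh\in D\\ h\neq0}}\frac{\|\nabla^2_S\varphi(x+Sh)-\nabla^2_S\varphi(x)\|_{\rm HS}}{|h|^\alpha}.
\]
\end{defi}

We abbreviate $\nabla:=\nabla_R$, so that $\nabla\rho=R\D\rho$ and $\nabla^2\rho=R\,\D^2\rho\,R$. The first result is local and needs no further assumption.

\begin{thm}\label{T-local}
Assume Hypotheses \ref{H}. Every $x_0\in\ol\OO$ has an open neighborhood $\mathcal U$ such that, for all $f\in C_b^\alpha(\ol\OO)$ and $g\in C_b^{2+\alpha}(\X)$, the function $u$ in \eqref{sol} belongs to $C_R^{2+\alpha}(\ol{\OO\cap\mathcal U})$. Its norm in this space is at most $C(\|f\|_\alpha+\|g\|_{2+\alpha})$, with $C$ independent of $f$ and $g$.
\end{thm}

The global results are governed by the length
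\[
\ell(x):=\big(\rho(x)+|\nabla\rho(x)|^2\big)^{1/2},\qquad x\in\ol\OO .
\]
It is bounded and strictly positive, but its infimum may vanish. For the unit ball, with $\rho(x)=1-|x|^2$ on $\ol{B_1}$, we have $\ell(e_n)=2\sqrt{q_n}\to0$.

\begin{thm}\label{T-global}
Assume Hypotheses \ref{H} and that, for some $K>0$,
\begin{equation}\label{M}
\E\big[(\tau_x\wedge1)^{1+\alpha/2}\big]\le K\ell(x)^{2+\alpha},\qquad x\in\ol\OO .
\end{equation}
Then for all $f\in C_b^\alpha(\ol\OO)$ and $g\in C_b^{2+\alpha}(\X)$ we have $u\in C_R^{2+\alpha}(\ol\OO)$ and
\begin{equation}\label{Sch}
\|u\|_{C_R^{2+\alpha}(\ol\OO)}\le C\big(\|f\|_\alpha+\|g\|_{2+\alpha}\big),
\end{equation}
where $C$ depends only on $\alpha$, $\lambda$, $N$ and $K$.
\end{thm}

Condition \eqref{M} is trivially satisfied when $\inf_{\ol\OO}\ell>0$, that is, in the uniformly non-characteristic case. Otherwise we use a barrier condition, of a type familiar for degenerate equations in $\R^n$ (see, for instance, \cite{Zho}).

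\begin{thm}\label{T-geom}
Assume Hypotheses \ref{H} and that, for some $c_0>0$,
\begin{equation}\label{F}
L\rho(x)\le-c_0\qquad\text{whenever }x\in\ol\OO\text{ and }\ell(x)\le c_0 .
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $\kappa=0$, $\OO$ is convex and $\rho$ is concave on $\ol\OO$, then the conclusion of Theorem \ref{T-global} holds.
\item In general there is $\alpha_0=\alpha_0(\alpha,N,c_0)\in(0,\alpha]$ such that this conclusion holds with $\alpha$ replaced by any exponent in $(0,\alpha_0]$.
\end{enumerate}
The constant in \eqref{Sch} depends only on the exponents, $\lambda$, $N$ and $c_0$.
\end{thm}

The restriction on the exponent in (ii) cannot be removed. For $\kappa>0$, let $\mu$ be the centered Gaussian measure with covariance $Q/(2\kappa)$. Let $\lambda_1(a)$ be the bottom of the spectrum of the Dirichlet realization of $-L$ in $L^2(B_a,\mu)$.

\begin{thm}\label{T-ball}
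Let $\dim\X=\infty$, let $Q$ be as in Hypotheses \ref{H}, and let $\kappa,\lambda,a>0$, $\alpha\in(0,1)$ and $\OO=B_a$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\lambda_1(a)>(2+\alpha)\kappa$.
\item There is $C$ such that $u\in C_R^{2+\alpha}(\ol{B_a})$ and \eqref{Sch} holds, for all $f\in C_b^\alpha(\ol{B_a})$ and $g\in C_b^{2+\alpha}(\X)$.
\item $u\in C_R^{2+\alpha}(\ol{B_a})$ for all $f\in C_b^\alpha(\ol{B_a})$ and $g=0$.
\end{enumerate}
\end{thm}

\section{A dimension-free estimate in the half-space}\label{S-half}

Let $S:U\to E$ be a Hilbert--Schmidt operator and let $b\in E$, with $\|S\|_{\rm HS}+|b|\le N_0$. Let $w$ be a cylindrical Wiener process on $U$ and $\beta$ an independent real Brownian motion. Set
\[
Z_t:=tb+Sw_t,\qquad Y_t:=(Z_t,\beta_t).
\]
Points of $E\times\R$ are written $p=(z,r)$. The generators of $Z$ and $Y$ are
\[
M':=\tfrac12\Tr[SS^*\D_z^2]+\scal{b}{\D_z},\qquad M:=M'+\tfrac12\partial_r^2 .
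\]
We put $\hS(h,k):=(Sh,k)$ for $(h,k)\in U\times\R$, and $\hn:=\nabla_{\hS}=(\nabla_S,\partial_r)$. Tensors obtained by applying $\nabla_S$ or $\hn$ are always measured in the Hilbert--Schmidt norm.

In this section $\dim E<\infty$, and all constants depend only on $\alpha$ and $N_0$. Let $\Sigma:=E\times[0,+\infty)$. For a bounded continuous function $F$ from $\Sigma$ to a Hilbert space, set $T_tF(z,r):=\E[F(z+Z_t,r)]$ and
\[
\|F\|_*:=\|F\|_\infty+\sup_{z,r,\,t>0}\frac{\|F(z+Z_t,r)-F(z,r)\|_{L^2(\PP)}}{t^{\alpha/2}}+\sup_{z,\,r\ne r'}\frac{|F(z,r)-F(z,r')|}{|r-r'|^\alpha}.
\]
Directly from the definition,
\begin{equation}\label{alg}
\|F\|_*\le C\|F\|_\alpha,\qquad \|F_1\cdot F_2\|_*\le\|F_1\|_*\|F_2\|_*
\end{equation}
for any bilinear product of norm at most one.

The Bismut--Elworthy--Li formula reads here $\nabla_ST_tF(z,r)h=t^{-1}\E[F(z+Z_t,r)\scal{w_t}{h}]$. More generally, by the Cameron--Martin formula the tensors $\nabla_S^jT_tF(z,r)$ are the coefficients of the Hermite expansion of $F(z+Z_t,r)$. Hence
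\[
\sum_{j\ge1}\frac{t^j}{j!}\|\nabla_S^jT_tF(z,r)\|_{\rm HS}^2=\E|F(z+Z_t,r)-T_tF(z,r)|^2,
\]
and consequently
\begin{equation}\label{BEL}
\|T_tF-F\|_\infty\le t^{\alpha/2}\|F\|_*,\qquad \|\nabla_S^jT_tF\|_\infty\le\sqrt{j!}\,t^{(\alpha-j)/2}\|F\|_*,\quad j\ge1 .
\end{equation}
Writing $F=(F-T_tF)+T_tF$ with $t=|h|^2$, we obtain
\begin{equation}\label{emb}
|F(z+Sh,r)-F(z,r')|\le C\|F\|_*\big(|h|^\alpha+|r-r'|^\alpha\big).
\end{equation}
If $F$ has a bounded derivative along $S$, the Gaussian Poincar\'e inequality, applied to each component of $F$, gives
\begin{equation}\label{Poi}
\|F(z+Z_t,r)-F(z,r)\|_{L^2(\PP)}\le\sqrt t\,\|\nabla_SF\|_\infty+\|T_tF-F\|_\infty .
\end{equation}

The next estimate has the same norm on both sides, which is what a perturbation argument requires. We split a Laplace integral at the scale of the increment, as is done in the whole space in \cite{BF,CL,LR}. To control the increments along $Z$ we also use the time regularity of the heat kernel in the normal variable.

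\begin{prop}\label{P-half}
Let $v\in C^{2+\alpha}_b(\Sigma)$ have compact support and vanish on $E\times\{0\}$. Then
\[
\|v\|_\infty+\|\hn^2v\|_*\le C\|v-Mv\|_* .
\]
\end{prop}

\begin{proof}
Put $f:=v-Mv$. Let $\Gamma_t$ be the semigroup of $\beta$ killed at $0$, acting in the variable $r$; it is the Gaussian convolution of the odd extension. It commutes with $T_s$ and with $\nabla_S$. By It\^o's formula and independence,
\[
v=\int_0^\infty e^{-t}\Gamma_tT_tf\,dt .
\]
In particular $\|v\|_\infty\le\|f\|_\infty$. We may assume $\|f\|_*=1$. For $j=0,1,2$ let $K_j(t):=e^{-t}\partial_r^{2-j}\Gamma_t$. From the $L^1$ norms of the derivatives of the one dimensional heat kernel we get, for the operator norms on bounded Hilbert-valued functions,
\begin{equation}\label{ker}
\|K_j(t)\|+t^{1/2}\|\partial_rK_j(t)\|+t\|\partial_tK_j(t)\|\le Ce^{-t/2}t^{(j-2)/2}.
\end{equation}
Let $g_0(t):=T_tf-f$ and $g_j(t):=\nabla_S^jT_tf$ for $j\ge1$, so that $\|g_j(t)\|_\infty\le Ct^{(\alpha-j)/2}$ for $j\le 3$ by \eqref{BEL}. With $I_j:=\int_0^\infty K_j(t)g_j(t)dt$ and $\phi:=\int_0^\infty e^{-t}\Gamma_tf\,dt$, differentiation under the integral sign gives
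\[
\nabla_S^2v=I_2,\qquad \partial_r\nabla_Sv=I_1,\qquad \partial_r^2v=I_0+\partial_r^2\phi=I_0+2(\phi-f).
\]
Since $\|\partial_r\phi\|_\infty\le C$, Minkowski's inequality yields $\|\phi\|_*\le C$. Also $\|I_j\|_\infty\le C$. It remains to estimate the increments of $I_j$.

Fix $s>0$. The part of $I_j$ coming from $(0,s)$ is bounded by $C\int_0^st^{\alpha/2-1}dt\le Cs^{\alpha/2}$. The $r$-derivative of the part coming from $(s,\infty)$ is bounded by $C\int_s^\infty t^{(\alpha-3)/2}dt\le Cs^{(\alpha-1)/2}$. Choosing $s=|r-r'|^2$ we get $|I_j(z,r)-I_j(z,r')|\le C|r-r'|^\alpha$.

Now we bound the increment along $Z_s$ of the part coming from $(s,\infty)$. Let
\[
J_j:=\int_s^\infty K_j(t)\nabla_S^jT_tf\,dt .
\]
The part in question is $J_j$ for $j=1,2$, and $J_0-\big(\int_s^\infty K_0(t)dt\big)f$ for $j=0$. As $\partial_r^2\Gamma_t=2\partial_t\Gamma_t$,
\[
\int_s^\infty K_0(t)dt=-2e^{-s}\Gamma_s+2\int_s^\infty e^{-t}\Gamma_t\,dt .
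\]
So, by Minkowski's inequality, the increment along $Z_s$ of the extra term has $L^2(\PP)$ norm at most $4s^{\alpha/2}$. By \eqref{BEL} and \eqref{ker} we have $\|\nabla_SJ_j\|_\infty\le Cs^{(\alpha-1)/2}$. Moreover, by the semigroup law,
\begin{equation}\label{tele}
T_sJ_j-J_j=\int_{2s}^\infty\big(K_j(t-s)-K_j(t)\big)g_j(t)\,dt-\int_s^{2s}K_j(t)g_j(t)\,dt .
\end{equation}
For $j=0$ we have replaced $T_tf$ by $g_0(t)$ in \eqref{tele}. This is allowed because $\int_{2s}^\infty(K_0(t-s)-K_0(t))dt=\int_s^{2s}K_0(t)dt$. By \eqref{ker} and \eqref{tele},
\[
\|T_sJ_j-J_j\|_\infty\le Cs\int_{2s}^\infty t^{\alpha/2-2}dt+C\int_s^{2s}t^{\alpha/2-1}dt\le Cs^{\alpha/2}.
\]
Thus \eqref{Poi} gives $\|J_j(z+Z_s,r)-J_j(z,r)\|_{L^2(\PP)}\le Cs^{\alpha/2}$, as required.
\end{proof}

We also need an interpolation inequality for the lower order terms.

\begin{lemm}\label{L-int}
Let $v$ be as in Proposition \ref{P-half} and $\vartheta:=(1+\alpha)/2$. Then
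\[
\|v\|_*+\|\hn v\|_*\le C\|v-Mv\|_*^{\vartheta}\,\|v\|_\infty^{1-\vartheta}.
\]
\end{lemm}

\begin{proof}
Let $A:=\|v-Mv\|_*$ and $m:=\|v\|_\infty\le A$. Proposition \ref{P-half} gives $\|\hn^2v\|_\infty\le CA$, hence also $\|M'v\|_\infty\le CA$ and $\|T_tv-v\|_\infty\le CtA$. Every line through a point of $\Sigma$ contains a half-line that starts at that point and lies in $\Sigma$. Landau's inequality on half-lines therefore gives $\|\hn\varphi\|_\infty^2\le4\|\varphi\|_\infty\|\hn^2\varphi\|_\infty$ for scalar $\varphi$. Applying it to $v$ and to $T_tv-v$ we find
\[
\|\hn v\|_\infty\le C\sqrt{mA},\qquad\|T_t\hn v-\hn v\|_\infty\le C\sqrt t\,A .
\]
Also $\|T_tv-v\|_\infty\le C\min\{m,tA\}\le C\sqrt t\,A$. By \eqref{Poi} and the mean value theorem, the increments of $v$ and $\hn v$ along $Z_t$, and over a distance $\sqrt t$ in $r$, are at most
\[
C\min\{\sqrt t\,A,\sqrt{mA}\}\le Ct^{\alpha/2}A^\vartheta m^{1-\vartheta}.
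\]
Finally $m\le\sqrt{mA}\le A^\vartheta m^{1-\vartheta}$, which takes care of the supremum norms.
\end{proof}

\section{Regularity near a curved boundary}\label{S-curved}

We keep the notation of Section \ref{S-half}, but $E$ may now be infinite dimensional.

\begin{prop}\label{P-curved}
There are $\eps_0,C>0$, depending only on $\alpha$ and $N_0$, with the following property. On $B_2\subseteq E\times\R$ let
\[
\sigma(z,r)=r_0+r+\psi(z,r),\qquad r_0\ge0,\quad\psi(0)=0,\quad\|\psi\|_{C_b^{2+\alpha}(B_2)}\le\eps_0,
\]
and let $D:=B_1\cap\{\sigma>0\}$. Let $F\in C_b^\alpha(\ol D)$, and let $V$ be bounded and continuous on $\ol D$ and vanish where $\sigma=0$. Assume that
\begin{equation}\label{rep}
V(p)=\E\left[V(p+Y_\tau)+\int_0^\tau F(p+Y_t)\,dt\right],\qquad p\in D,
\end{equation}
where $\tau$ is the exit time of $p+Y$ from $D$. Then $V\in C_{\hS}^{2+\alpha}(\ol{D\cap B_{1/16}})$, with norm at most $C(\|V\|_\infty+\|F\|_\alpha)$.
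\end{prop}

\begin{proof}
We may assume $\|V\|_\infty+\|F\|_\alpha\le1$ and $\eps_0\le1/4$.

\emph{Step 1: an a priori estimate.} Suppose that $\dim E<\infty$, that $V$ is locally of class $C^{2+\alpha}$ on $B_1\cap\{\sigma\ge0\}$, and that $MV=-F$. We show that the $C_{\hS}^{2+\alpha}$ norm of $V$ on $D\cap B_{1/8}$ is at most $C$.

Let $\Phi(z,r):=(z,\sigma(z,r))$ and $p_0:=(0,r_0)$. The map $\Phi-p_0$ differs from the identity by a $1/4$-Lipschitz map vanishing at $0$. So $\Phi$ is a bi-Lipschitz $C^{2+\alpha}$ diffeomorphism on $B_1$, with $\Phi(B_1)\supseteq B(p_0,3/4)$ and $\Phi(B_{1/8})\subseteq B(p_0,1/4)$. On $\Sigma\cap B(p_0,3/4)$ the function $v:=V\circ\Phi^{-1}$ vanishes for $r=0$ and, by the chain rule, solves
\[
Mv+\mathcal Ev=-F\circ\Phi^{-1},\qquad\mathcal Ev:=\scal{a_1}{\hn\partial_rv}+a_0\partial_rv .
\]
Here $\mathbf n:=(0,1)\in U\times\R$ and
\[
a_1:=\big(\hn\psi+\tfrac12|\hn\psi|^2\mathbf n\big)\circ\Phi^{-1},\qquad a_0:=(M\psi)\circ\Phi^{-1}.
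\]
Cutting off $a_0$ and $a_1$ outside $B(p_0,1/2)$, we may regard them as functions on $\Sigma$ with $\|a_0\|_*+\|a_1\|_*\le C\eps_0$, by \eqref{alg}.

We localize with a sequence of cut-off functions, as in \cite{Kry}. For $k\ge0$ let $d_k:=1/2-2^{-k-2}$. Let $\eta_k$ be a smooth function of $|p-p_0|$ with values in $[0,1]$, equal to $1$ on $B(p_0,d_k)$ and supported in $B(p_0,d_{k+1})$, whose Fr\'echet derivatives up to order three are bounded by $C8^k$. Put $v_k:=\eta_kv$ and $A_k:=\|v_k-Mv_k\|_*$. Then
\[
v_k-Mv_k=\mathcal Ev_k+\eta_kF\circ\Phi^{-1}+\eta_kv_{k+1}-[M+\mathcal E,\eta_k]v_{k+1}.
\]
The commutator involves only $v_{k+1}$ and $\hn v_{k+1}$, with coefficients whose $\|\cdot\|_*$ norms are at most $C8^k$. By Proposition \ref{P-half}, Lemma \ref{L-int} and \eqref{alg},
\[
A_k\le C\eps_0A_k+C8^k(1+A_{k+1}^\vartheta).
\]
Fix $\eps_0$ so that $C\eps_0\le1/2$, and let $\Lambda:=8^{1/(1-\vartheta)}$. Young's inequality gives $A_k\le(2\Lambda)^{-1}A_{k+1}+C\Lambda^k$. Since $v$ is $C^{2+\alpha}$ on $\Sigma\cap\ol{B(p_0,1/2)}$, we have $A_k=O(8^k)$, so $(2\Lambda)^{-k}A_k\to0$. Iterating, we obtain $A_0\le C$. Hence $\|\hn v_0\|_*+\|\hn^2v_0\|_*\le C$.

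On $D\cap B_{1/8}$, with $Jh:=h+\scal{\hn\psi}{h}\mathbf n$, we have
\[
\hn V=J^*(\hn v_0\circ\Phi),\qquad\hn^2V=J^*(\hn^2v_0\circ\Phi)J+(\partial_rv_0\circ\Phi)\hn^2\psi .
\]
Moreover $\Phi(p+\hS(h,k))-\Phi(p)=\hS(h,k')$ with $|k'|\le C|(h,k)|$. The claim now follows from \eqref{emb}.

\emph{Step 2: approximation.} As in \cite{DL13}, we pass to infinite dimension through the probabilistic representation. Let $\pi_n$ be orthogonal projections of $E$ onto increasing subspaces $E_n$ with $\dim E_n\le n$ and dense union. We extend them to $E\times\R$ by the identity on $\R$. Define $S_n:U\times E_n\to E_n$ by $S_n(h,h'):=\pi_nSh+h'/n$, and let $b_n:=\pi_nb$. These satisfy the bound of Section \ref{S-half} with $N_0+1$ in place of $N_0$, and we choose $\eps_0$ accordingly. The corresponding operator $M_n$ is uniformly elliptic. The corresponding process $Y^n$, built from $w$, $\beta$ and an independent Brownian motion in $E_n$, converges to $Y$ locally uniformly in probability.

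The set $D_n:=D\cap(E_n\times\R)$ is bounded and satisfies the exterior sphere condition. By the classical theory, the problem $M_nV_n=-F$ in $D_n$, $V_n=V$ on $\partial D_n$, has a solution in $C(\ol{D_n})\cap C^2(D_n)$. This solution is locally $C^{2+\alpha}$ up to the boundary portion $B_1\cap\{\sigma=0\}$, where the boundary values vanish (\cite[Theorem 6.13 and Lemma 6.18]{GT}). By It\^o's formula, $V_n$ is given by the right-hand side of \eqref{rep} with $Y^n$ in place of $Y$. All the exit times involved are bounded by the exit time of $r+\beta$ from $(-1,1)$, whose mean is at most $1$. Hence $\|V_n\|_\infty\le1$ and Step 1 applies to $V_n$.

Every $q\in\partial D$ satisfies the assumption of Proposition \ref{P-exit}(ii). If $\sigma(q)=0$, then $\sigma(q+Y_t)/\sqrt t$ converges in law, as $t\to0$, to a non-degenerate centered normal variable. If $|q|=1$, then
\[
|q+Y_t|^2-1\ge2\scal{q}{Y_t-t(b,0)}-2t|b|+\beta_t^2,
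\]
which by symmetry is positive with probability at least $\frac12\PP(\beta_1^2>2|b|)$. By Proposition \ref{P-exit} and dominated convergence, $\widetilde V_n(p):=V_n(\pi_np)\to V(p)$ for every $p\in D$.

\emph{Step 3: passage to the limit.} The derivatives of $\widetilde V_n$ along $\hS$ are blocks of the derivatives of $V_n$ along $\widehat{S_n}$, so they obey the bounds of Step 1. Let $p\in D\cap B_{1/8}$. For $n$ large and for all $h$ in a fixed neighborhood of $0\in U\times\R$,
\begin{gather}
\big|\widetilde V_n(p+\hS h)-\widetilde V_n(p)-\scal{\hn\widetilde V_n(p)}{h}-\tfrac12\scal{\hn^2\widetilde V_n(p)h}{h}\big|\le C|h|^{2+\alpha},\label{Tay}\\
|\hn\widetilde V_n(p+\hS h)-\hn\widetilde V_n(p)-\hn^2\widetilde V_n(p)h|\le C|h|^{1+\alpha}.\label{Tay2}
\end{gather}
The sequences $\hn\widetilde V_n(p)$ and $\hn^2\widetilde V_n(p)$ are bounded in Hilbert spaces. By \eqref{Tay}, their weak limit points are the coefficients of a second order expansion of $h\mapsto V(p+\hS h)$. Such coefficients are unique, so both sequences converge weakly. By weak lower semicontinuity, \eqref{Tay}, \eqref{Tay2} and the bounds of Step 1 pass to the limit. Thus $V$ is twice differentiable along $\hS$ in $D\cap B_{1/8}$, with the stated estimate.

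It remains to check continuity. Let $p_m\to p$ in $D\cap B_{1/8}$ and let $\delta>0$ be small. Since $\hS$ is compact and $V$ is continuous, $V(p_m+\hS h)\to V(p+\hS h)$ uniformly for $|h|\le\delta$. Taking the odd and the even part in $h$ of the Taylor expansions at $p_m$ and $p$, we get
\[
\limsup_m|\hn V(p_m)-\hn V(p)|\le C\delta^{1+\alpha},\qquad\limsup_m\|\hn^2V(p_m)-\hn^2V(p)\|_{\rm op}\le C\delta^\alpha .
\]
So both derivatives are continuous in $D\cap B_{1/8}$. Finally $\partial_r\sigma>0$, so for $0<\delta<1/16$ the functions $\hn^jV(\cdot+(0,\delta))$, $j=1,2$, are defined and continuous on $\ol{D\cap B_{1/16}}$. They converge uniformly as $\delta\to0$, by the bounds already proved. Their limits are the required extensions.
\end{proof}

We now return to \eqref{Dir} and write
\[
Gf(x):=\E\int_0^{\tau_x}e^{-\lambda t}f(X(t,x))\,dt .
\]
At every $x\in\partial\OO$ we have $\nabla\rho(x)\ne0$, and $\rho(X(t,x))/\sqrt t$ converges in law to a non-degenerate centered normal variable as $t\to0$. By Proposition \ref{P-exit}, the exit times of $X(\cdot,x)$ from $\OO$ and from $\ol\OO$ coincide a.s., and $Gf$ is continuous on $\ol\OO$ whenever $f$ is bounded and continuous. For $x_0\in\ol\OO$ let
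\[
\mathcal N(x_0):=\{x\in\ol\OO:\ |x-x_0|\le\ell(x_0),\ \ell(x)\le2\ell(x_0)\}.
\]

\begin{prop}\label{P-scale}
Assume Hypotheses \ref{H}. There are $c,C>0$, depending only on $\alpha,\lambda,N$, with the following property. Let $x_0\in\ol\OO$ and $\ell:=\ell(x_0)$. There is an open set $\mathcal U\supseteq\{x_0+Rh:|h|\le c\ell\}$ such that, for every $f\in C_b^\alpha(\ol\OO)$, the function $v:=Gf$ belongs to $C_R^{2+\alpha}(\ol{\OO\cap\mathcal U})$ and
\begin{multline}\label{scale}
\sup_{\OO\cap\mathcal U}\big(\ell|\nabla v|+\ell^2\|\nabla^2v\|_{\rm HS}\big)+\ell^{2+\alpha}[\nabla^2v]_{\alpha,R,\OO\cap\mathcal U}\\
\le C\Big(\sup_{\mathcal N(x_0)}|v|+\ell^2|f(x_0)|+\ell^{2+\alpha}[f]_\alpha\Big).
\end{multline}
\end{prop}

\begin{proof}
The drift $-\kappa x$ does not take values in $R(\X)$, so it is not a lower order term. We remove it by a change of clock, at the price of one more variable.

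Let $\nu:=\D\rho(x_0)$ if this vector is not zero, and let $\nu\neq0$ be arbitrary otherwise. Put $e:=R\nu/|R\nu|$. Then $\X=\nu^\perp\oplus\R\,Re$ and $R(e^\perp)\subseteq\nu^\perp$. Moreover
\begin{equation}\label{normal}
\scal{\D\rho(x_0)}{y+rRe}=r|\nabla\rho(x_0)|,\qquad y\in\nu^\perp,\ r\in\R .
\end{equation}
We shall apply Proposition \ref{P-curved} with
\[
E:=\nu^\perp\times\R,\qquad U:=e^\perp,\qquad Sh:=(Rh,0),\qquad b:=(0,1),
\]
so that $N_0=\sqrt N+1$ is admissible. Let $\delta:=\eps\ell$, where $\eps>0$ is small and depends only on $\alpha$ and $N$. For $p=(y,s,r)\in B_2$ set
\[
\theta(s):=\frac{\log(1+2\kappa\delta^2s)}{2\kappa},\qquad\Psi(p):=e^{-\kappa\theta(s)}\big(x_0+\delta(y+rRe)\big),
\]
with $\theta(s):=\delta^2s$ if $\kappa=0$. Note that $\theta'=\delta^2e^{-2\kappa\theta}$.

Since $\kappa$ and $\kappa|x_0|$ are at most $N$, the map $\Psi(p)-x_0-\delta(y+rRe)$ and its derivatives up to order three are bounded by $C\delta^2$ on $B_2$. By \eqref{normal} and Taylor's formula,
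\[
\rho(\Psi(p))=\rho(x_0)+\delta|\nabla\rho(x_0)|\,r+\chi(p),\qquad\chi(0)=0,\quad\|\chi\|_{C_b^{2+\alpha}(B_2)}\le C\delta^2 .
\]
Also $|\Psi(p)-x_0|+|\nabla\rho(\Psi(p))-\nabla\rho(x_0)|\le C\delta$. Hence $\Psi(B_2)\cap\ol\OO\subseteq\mathcal N(x_0)$ if $\eps$ is small. We define $\sigma$ in two cases.
\begin{itemize}
\item If $|\nabla\rho(x_0)|^2\ge\ell^2/2$, let $\sigma:=\rho\circ\Psi/(\delta|\nabla\rho(x_0)|)$. It has the form required in Proposition \ref{P-curved}, with $\|\psi\|_{2+\alpha}\le C\eps\le\eps_0$.
\item Otherwise $\rho(x_0)>\ell^2/2$, so $\rho\circ\Psi>0$ on $B_2$ for $\eps$ small. Let $\sigma:=2+r$.
\end{itemize}
In both cases $D=\{p\in B_1:\Psi(p)\in\OO\}$. On $\ol D$ define
\[
V(p):=e^{-\lambda\theta(s)}v(\Psi(p)),\qquad F(p):=\theta'(s)e^{-\lambda\theta(s)}f(\Psi(p)).
\]
The process $\xi_t:=\Psi(p+Y_t)$ solves
\[
d\xi_t=-\kappa\theta'(s+t)\xi_t\,dt+\sqrt{\theta'(s+t)}\,d(Rw_t+\beta_tRe),
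\]
and $Rw_t+\beta_tRe$ is a Wiener process with covariance $Q$. So $\xi$ is a solution of \eqref{SDE} run with the clock $\theta(s+t)-\theta(s)$. By the strong Markov property, for every stopping time $T\le\tau_x$,
\[
v(x)=\E\left[e^{-\lambda T}v(X(T,x))+\int_0^Te^{-\lambda t}f(X(t,x))\,dt\right].
\]
After the change of clock this gives \eqref{rep}. Furthermore
\[
\|V\|_\infty\le C\sup_{\mathcal N(x_0)}|v|,\qquad\|F\|_\alpha\le C\ell^2\big(|f(x_0)|+\ell^\alpha[f]_\alpha\big).
\]
The map $(y,r)\mapsto\Psi(y,0,r)$ is an affine isomorphism of $\nu^\perp\times\R$ onto $\X$. Let $\mathcal U$ be the image of the ball of radius $1/16$ centered at $0$. On $\{s=0\}$ we have $V=v\circ\Psi$ and
\[
\Psi(p+\hS(h,k))=\Psi(p)+\delta R(h+ke),\qquad h\in e^\perp,\ k\in\R .
\]
Hence $\mathcal U$ has the stated property, and \eqref{scale} follows from Proposition \ref{P-curved}.
\end{proof}

\section{Estimates for the exit time}\label{S-exit}

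The drift in \eqref{SDE} is bounded by $N$ on $\ol\OO$. By the Burkholder--Davis--Gundy inequality, for $1\le p\le2$ and every stopping time $T\le\tau_x\wedge1$,
\begin{equation}\label{BDG}
\E\Big[\sup_{t\le T}|X(t,x)-x|^{2p}\Big]\le C\,\E[T^p].
\end{equation}

\begin{prop}\label{P-mom}
Assume Hypotheses \ref{H} and \eqref{F}. In case {\rm(i)} of Theorem \ref{T-geom}, condition \eqref{M} holds. In general it holds with $\alpha$ replaced by any sufficiently small positive exponent. The smallness threshold and $K$ depend only on $\alpha$, $N$ and $c_0$.
\end{prop}

\begin{proof}
It suffices to consider $x\in\OO$ with $\ell:=\ell(x)\le c_0$. Write $X_t:=X(t,x)$. Since $L\rho\in C_b^\alpha(\ol\OO)$, there is $\delta>0$, independent of $x$, such that $L\rho\le-c_0/2$ on $\ol\OO\cap\ol{B(x,\delta)}$. Let $T$ be the minimum of $\tau_x\wedge1$ and the exit time from $B(x,\delta)$. By \eqref{BDG}, for $1\le p\le2$,
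\[
\E[(\tau_x\wedge1)^p]\le\E[T^p]+\PP(|X_T-x|=\delta)\le C\,\E[T^p].
\]
So we only have to estimate the moments of $T$.

In case (i), concavity shows that $H_t:=\rho(x)+\scal{\D\rho(x)}{W(t)}-\rho(X_t)\geq0$ for $t\le T$. By It\^o's formula,
\[
\E[TH_T]=\E\int_0^T\big(H_t-tL\rho(X_t)\big)dt\ge\frac{c_0}4\,\E[T^2].
\]
On the other hand $\rho(X_T)\ge0$ and $\E\scal{\D\rho(x)}{W(T)}^2\le\ell^2\,\E[T]$. With $m:=\|T\|_{L^2(\PP)}$ this gives $\E[TH_T]\le m(\ell^2+\ell\sqrt m)$. Therefore $m\le C\ell^2$, and \eqref{M} follows from H\"older's inequality.

In the general case let $0<\gamma\le1/2$. The process $\Xi_t:=(W(t),\ell^{-1}\scal{\D\rho(x)}{W(t)})$ is a Wiener process in $\X\times\R$ whose covariance has trace at most $N+1$. By Taylor's formula, $\rho(X_t)\le C(\ell^2+t+|\Xi_t|^2)$ for $t\le T$. Put
\[
I_j:=\E\int_0^T(\ell^2+t)^{\gamma-j}|\Xi_t|^{2j}dt<+\infty,\qquad j=0,1,2 .
\]
It\^o's formula for $(\ell^2+t)^{\gamma-1}|\Xi_t|^4$ gives $(1-\gamma)I_2\le CI_1$, and the Cauchy--Schwarz inequality gives $I_1^2\le I_0I_2$. Hence $I_1\le CI_0$, with $C$ independent of $\gamma$. It\^o's formula for $(\ell^2+t)^\gamma\rho(X_t)$ now yields
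\[
0\le\E\big[(\ell^2+T)^\gamma\rho(X_T)\big]\le\ell^{2+2\gamma}+C\gamma I_0-\frac{c_0}2I_0 .
\]
If $C\gamma\le c_0/4$, then $\E[T^{1+\gamma}]\le2I_0\le8c_0^{-1}\ell^{2+2\gamma}$. This is the desired bound for the exponent $2\gamma$.
\end{proof}

In the rest of the section $\kappa>0$ and $\OO=B_a$. We take $\rho(x)=a^2-|x|^2$ near $\ol{B_a}$, smoothly truncated far away. On $\ol{B_a}$ we have
\begin{equation}\label{Lrho}
L\rho(x)=2\kappa|x|^2-\Tr Q .
\end{equation}
Let $P_t\varphi(x):=\E[\varphi(X(t,x));\tau_x>t]$ and $p_a(t):=P_t1(0)>0$. The semigroup $P_t$ extends to the self-adjoint semigroup generated by the Dirichlet realization of $L$ in $L^2(B_a,\mu)$; see \cite[Section 3]{DL10}. Let $\Pi_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, with $\Pi_0=0$.

\begin{lemm}\label{L-ball}
\begin{enumerate}[\rm(i)]
\item $P_t1\le p_a(t)$ on $B_a$. Moreover, for $\varphi(x):=|x|^\alpha$,
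\[
P_t\varphi(x)\le P_t\varphi(\Pi_nx)+|x-\Pi_nx|^\alpha p_a(t),\qquad x\in B_a .
\]
\item The function $\lambda_1$ is continuous, $\lambda_1(a)=-\lim_{t\to\infty}t^{-1}\log p_a(t)$, and $p_a(t)\ge e^{-\lambda_1(a)t}$ for all $t\geq0$.
\item If $2\kappa a^2\ge\Tr Q$, then $p_a(t)\ge e^{-2\kappa t}$. If $2\kappa a^2\le\Tr Q$, then $\lambda_1(a)\ge a^{-2}\Tr Q$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) By Tanaka's formula, the processes $|\scal{X(t,x)}{e_k}|$ are independent Ornstein--Uhlenbeck processes reflected at $0$. Two such processes driven by the same Brownian motion remain ordered, and their distance does not increase. So the norms of $X(\cdot,x)$ and $X(\cdot,\Pi_nx)$ can be coupled in such a way that
\[
|X(t,\Pi_nx)|\le|X(t,x)|\le|X(t,\Pi_nx)|+|x-\Pi_nx|,\qquad t\ge0 .
\]
The case $n=0$ gives the first claim, and then the second follows.

(ii) By (i) and the Markov property, $p_a(t+s)\le p_a(t)p_a(s)$. Therefore $\Lambda(a):=-\lim_t t^{-1}\log p_a(t)$ exists in $[0,+\infty]$ and $p_a(t)\ge e^{-\Lambda(a)t}$. Gaussian measures are log-concave (\cite{Bor}). Applying this to the law of $X(\cdot,0)$ on $C([0,t];\X)$, we see that $a\mapsto\log p_a(t)$ is concave, so $\Lambda$ is convex.

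Let $m(t):=\int_{B_a}P_t1\,d\mu$. For bounded $\phi$ we have $\int_{B_a}\phi P_t\phi\,d\mu\le\|\phi\|_\infty^2m(t)$. Since bounded functions are dense, the spectral theorem gives $-t^{-1}\log m(t)\to\lambda_1(a)$. From (i) and the identity $X(t,x)=X(t,0)+e^{-\kappa t}x$ we get
\[
\mu(B_{a-a'})\,p_{a'}(t)\le m(t)\le p_a(t),\qquad0<a'<a .
\]
Thus $\Lambda(a)\le\lambda_1(a)\le\Lambda(a')$. It follows that $\Lambda$ is finite, hence continuous, and that $\Lambda=\lambda_1$.

(iii) In the first case \eqref{Lrho} gives $L\rho\ge-2\kappa\rho$, so $a^2p_a(t)\ge P_t\rho(0)\ge a^2e^{-2\kappa t}$. In the second case $L\rho\le-a^{-2}(\Tr Q)\rho$, so
\[
(a^2-a'^2)p_{a'}(t)\le P_t\rho(0)\le a^2e^{-ta^{-2}\Tr Q},\qquad a'<a,
\]
and we conclude by (ii).
\end{proof}

\begin{prop}\label{P-momball}
If $\lambda_1(a)>(2+\alpha)\kappa$, then \eqref{M} holds for $B_a$.
\end{prop}

\begin{proof}
By Lemma \ref{L-ball}(ii) there are $a'>a$ and $q>1+\alpha/2$ such that $p_{a'}(t)\le Ce^{-2\kappa qt}$. Recall the identity in law of processes
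\begin{equation}\label{clock}
X(t,x)=e^{-\kappa t}\Big(x+W\Big(\frac{e^{2\kappa t}-1}{2\kappa}\Big)\Big).
\end{equation}
Together with Brownian scaling it gives, for $m,T>0$,
\begin{equation}\label{sqrt}
\PP\big(|W(s)|^2<2\kappa a'^2s+2m\ \text{ for all }s\le T\big)=p_{a'}\Big(\frac{\log(1+\kappa a'^2T/m)}{2\kappa}\Big)\le C\Big(\frac mT\Big)^q .
\end{equation}
Fix $x\in B_a$ and let $\ell:=\ell(x)$. By \eqref{clock}, $\tau_x$ is stochastically dominated by
\[
\zeta:=\inf\{s\ge0:|x+W(s)|^2\ge a^2(1+2\kappa s)\}.
\]
For $s<\zeta$ we have $|W(s)|^2<2\kappa a^2s+\ell^2-2\scal x{W(s)}$. The last term is a real Brownian motion with variance $|\nabla\rho(x)|^2s\le\ell^2s$. Put $\delta:=2\kappa(a'^2-a^2)$. The probability that this Brownian motion ever reaches the line $m+\delta s$ is at most $e^{-2\delta m/\ell^2}$. So, for $m\ge\ell^2$, \eqref{sqrt} yields
\[
\PP(\zeta>T)\le e^{-2\delta m/\ell^2}+C(m/T)^q .
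\]
Choose $\eta>0$ with $q':=(1-\eta)q>1+\alpha/2$. For $T\ge\ell^2$ take $m=\ell^2(T/\ell^2)^\eta$. Then $\PP(\zeta>T)\le C(\ell^2/T)^{q'}$, and hence $\E[\zeta^{1+\alpha/2}]\le C\ell^{2+\alpha}$.
\end{proof}

\section{The main results}\label{S-main}

For $g\in C_b^{2+\alpha}(\X)$ we have $\|Lg\|_{C_b^\alpha(\ol\OO)}\le C\|g\|_{2+\alpha}$. By It\^o's formula, $u=g+G(f-\lambda g+Lg)$. So we may assume $g=0$ and $u=Gf$ in all the proofs below.

\subsection*{The local estimate}

\begin{proof}[Proof of Theorem \ref{T-local}]
Apply Proposition \ref{P-scale} together with the bound $\|Gf\|_\infty\le\lambda^{-1}\|f\|_\infty$.
\end{proof}

\subsection*{The global estimate}
To make \eqref{scale} uniform we need a function of size $\ell^{2+\alpha}$ on $\mathcal N(x_0)$. We get one by subtracting a multiple of $\rho$ from $u$.

\begin{proof}[Proof of Theorem \ref{T-global}]
Let $\|f\|_\alpha\le1$ and $p:=1+\alpha/2$. For $x\in\ol\OO$ put $T:=\tau_x\wedge1$. The conjugate exponent $p'$ satisfies $\alpha p'=2p$. By H\"older's inequality and \eqref{BDG},
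\[
\E\Big[T\sup_{t\le T}|X(t,x)-x|^\alpha\Big]\le C\,\E[T^p].
\]
Also $\PP(\tau_x>1)\le\E[T^p]$. So \eqref{M} gives, for every $\phi\in C_b^\alpha(\ol\OO)$,
\begin{equation}\label{freeze}
|G\phi(x)-\phi(x)G1(x)|\le C\ell(x)^{2+\alpha}\|\phi\|_\alpha,\qquad0\le G1(x)\le C\,\E[T]\le C\ell(x)^2 .
\end{equation}

Let $k:=\lambda\rho-L\rho\in C_b^\alpha(\ol\OO)$. By It\^o's formula, $\rho=Gk$ on $\ol\OO$. We claim that, for some $c_1>0$,
\begin{equation}\label{kpos}
k(x)\ge c_1\qquad\text{whenever }\ell(x)\le c_1 .
\end{equation}
Indeed, let $x':=x+\delta R\nabla\rho(x)$, with $\delta=\delta(N)>0$ small. By Taylor's formula, $\rho(x')\ge\delta\ell(x)^2/2$ and $|x'-x|+\ell(x')\le C\ell(x)$. Applying \eqref{freeze} at $x'$ with $\phi=k$, we find
\[
\frac\delta2\ell(x)^2\le Gk(x')\le C\max\{k(x),0\}\ell(x)^2+C\ell(x)^{2+\alpha},
\]
which proves \eqref{kpos}.

Set $\omega:=f/\max\{k,c_1\}$, so that $\|\omega\|_\alpha\le C$. Fix $x_0\in\OO$, let $\ell:=\ell(x_0)$, and put
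\[
f_0:=f-\omega(x_0)k,\qquad v:=u-\omega(x_0)\rho=Gf_0 .
\]
Then $\|f_0\|_\alpha\le C$. By \eqref{kpos}, $f_0(x_0)=0$ if $\ell\le c_1$, so $|f_0(x_0)|\le C\ell^\alpha$ in every case. It follows that $|f_0|\le C\ell^\alpha$ on $\mathcal N(x_0)$, and \eqref{freeze} gives $|v|\le C\ell^{2+\alpha}$ there. The right-hand side of \eqref{scale} is therefore at most $C\ell^{2+\alpha}$. We conclude that
\begin{gather}
|\nabla u(x_0)|\le C,\qquad\|\nabla^2u(x_0)-\omega(x_0)\nabla^2\rho(x_0)\|_{\rm HS}\le C\ell(x_0)^\alpha,\label{far}\\
\|\nabla^2u(x_0+Rh)-\nabla^2u(x_0)\|_{\rm HS}\le C|h|^\alpha\quad\text{if }|h|\le c\ell(x_0),\ x_0+Rh\in\OO .\label{near}
\end{gather}
In particular $\nabla u$ and $\nabla^2u$ are bounded.

Now let $x$ and $y=x+Rh$ belong to $\OO$. If $|h|\le c\max\{\ell(x),\ell(y)\}$, we apply \eqref{near} at $x$ or at $y$. Otherwise we apply \eqref{far} at both points. Since $\omega\nabla^2\rho$ is $\alpha$-H\"older continuous in Hilbert--Schmidt norm, we get
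\[
\|\nabla^2u(y)-\nabla^2u(x)\|_{\rm HS}\le C\big(\ell(x)^\alpha+\ell(y)^\alpha+|Rh|^\alpha\big)\le C|h|^\alpha .
\]
This proves \eqref{Sch}. The continuity of the derivatives on $\ol\OO$ is part of Theorem \ref{T-local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-geom}]
Hypotheses \ref{H} remain true, with $3N$ in place of $N$, when $\alpha$ is decreased. So it is enough to combine Proposition \ref{P-mom} with Theorem \ref{T-global}.
\end{proof}

\subsection*{The Ornstein--Uhlenbeck operator on a ball}

\begin{proof}[Proof of Theorem \ref{T-ball}]
Proposition \ref{P-momball} and Theorem \ref{T-global} show that (a) implies (b), and clearly (b) implies (c). Assume now (c). Replacing $Q$ by $Q/a^2$, we may suppose $a=1$. We write $p(t):=p_1(t)$ and denote by $\X_0$ the set of finite linear combinations of the $e_n$.

\emph{Step 1: a consequence of {\rm(c)} on chords.} Let $\xi\in\X_0\setminus\{0\}\subseteq R(\X)$. Parametrize by arc length $t\in[t_-,t_+]$ a chord of $B_1$ parallel to $\xi$. On it $\rho=(t-t_-)(t_+-t)$, and $u=Gf$ vanishes at $t_\pm$. By the error formula for linear interpolation, at each interior point $u/\rho=-u''(t_*)/2$ for some $t_*\in(t_-,t_+)$. Hence, for interior points $x,x'$ of any such chord, of length $d$,
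\begin{equation}\label{chord}
\left|\frac{Gf(x)}{\rho(x)}\right|+d^{-\alpha}\left|\frac{Gf(x)}{\rho(x)}-\frac{Gf(x')}{\rho(x')}\right|\le C_\xi\|f\|_\alpha .
\end{equation}
More precisely, (c) gives a finite bound for each $f$, uniform in the chord and in $x,x'$. The two expressions in absolute value are continuous linear functionals of $f$, so \eqref{chord} follows from the uniform boundedness principle.

\emph{Step 2: the limit near $e_n$.} Let $\gamma\in\{0,\alpha\}$, $\nu:=(2+\gamma)\kappa$ and $\eps\in(0,1)$. Set
\[
\varphi(x):=|x|^\gamma,\qquad f_n(x):=\varphi(x-\scal x{e_n}e_n),
\]
where $\varphi\equiv1$ if $\gamma=0$. Then $\|f_n\|_\alpha\le2$. For $\xi\in\X_0\cap B_1$ and $n$ large, let $x_n:=\eps\xi+\sqrt{1-\eps^2}\,e_n$, so that $\rho(x_n)=\eps^2\rho(\xi)$. We claim that
\begin{equation}\label{limit}
\lim_{n\to\infty}Gf_n(x_n)=\eps^{2+\gamma}V_\eps(\xi),
\end{equation}
where
\[
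V_\eps:=\int_0^\infty k_\eps(t)P_t\varphi\,dt,\qquad k_\eps(t):=e^{\nu t}\big(1+\eps^2(e^{2\kappa t}-1)\big)^{-\frac{\lambda+\nu}{2\kappa}} .
\]
To see this, define $s(t)$ and a new time $t'$ by
\[
s(t):=1-(1-\eps^2)e^{-2\kappa t},\qquad e^{2\kappa t}=1+\eps^2(e^{2\kappa t'}-1).
\]
Then $s(t)=\eps^2e^{2\kappa(t'-t)}$ and $dt=s(t)\,dt'$. By \eqref{clock} and Brownian scaling, $X(t,\eps\xi)=\sqrt{s(t)}\,\widetilde X(t')$, where $\widetilde X$ has the law of $X(\cdot,\xi)$. We have
\[
X(t,x_n)=X(t,\eps\xi)+e^{-\kappa t}\sqrt{1-\eps^2}\,e_n,
\]
and $\scal{X(t,\eps\xi)}{e_n}\to0$ locally uniformly in $t$. Hence, almost surely and locally uniformly in $t$,
\[
1-|X(t,x_n)|^2\to s(t)\big(1-|\widetilde X(t')|^2\big),\qquad f_n(X(t,x_n))\to s(t)^{\gamma/2}\varphi(\widetilde X(t')).
\]
The process $\widetilde X$ leaves $B_1$ and $\ol{B_1}$ at the same time. So, by Proposition \ref{P-exit}(i) for the half-line $(0,+\infty)$, the times $\tau_{x_n}$ converge to that exit time, read on the clock $t$. By dominated convergence,
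\[
Gf_n(x_n)\to\int_0^\infty e^{-\lambda t}s(t)^{1+\gamma/2}P_{t'}\varphi(\xi)\,dt',
\]
which is \eqref{limit}. We also note that
\begin{equation}\label{keps}
-\lambda\le(\log k_\eps)'\le\nu,\qquad k_\eps(t)\uparrow e^{\nu t}\ \text{ as }\eps\downarrow0 .
\end{equation}

\emph{Step 3: the choice $\gamma=0$.} Use \eqref{chord} on the chords parallel to $e_1$, and \eqref{limit} with $\xi=0$. We get $V_\eps(0)\le C$ uniformly in $\eps$. By \eqref{keps}, $\int_0^\infty e^{2\kappa t}p(t)dt<+\infty$. Lemma \ref{L-ball}(iii) then forces
\begin{equation}\label{small}
2\kappa<\Tr Q .
\end{equation}

\emph{Step 4: the choice $\gamma=\alpha$.} Suppose, by contradiction, that $\lambda_1(1)\le\nu=(2+\alpha)\kappa$. The points $x_n$ and $\sqrt{1-\eps^2}\,e_n$ lie on a chord of length $2\eps$ parallel to $\xi$. By \eqref{chord} and \eqref{limit},
\begin{equation}\label{prop}
\left|\frac{V_\eps(\xi)}{\rho(\xi)}-V_\eps(0)\right|\le C_\xi,\qquad\xi\in\X_0\cap B_1,\ \eps\in(0,1).
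\end{equation}
Let $m_\eps:=\int_0^\infty k_\eps(t)p(t)dt$. By Lemma \ref{L-ball}(ii) and \eqref{keps}, $m_\eps\to+\infty$ as $\eps\to0$.

The event $\{\sup_{t\le1}|X(t,0)|<3/4,\ |X(1,0)|>1/4\}$ has positive probability, because the path $t\mapsto te_1/2$ lies in the support of the law of $X(\cdot,0)$. So $P_1\varphi\ge c>0$ on $B_{1/8}$, and therefore $1\le C(\varphi+P_1\varphi)$ on $B_1$. Apply $P_t$ at the origin and integrate against $k_\eps$. Since $k_\eps(t)\le e^\lambda k_\eps(t+1)$, we obtain $m_\eps\le CV_\eps(0)$. In particular $V_\eps(0)\to+\infty$.

Let $U_\eps:=V_\eps/V_\eps(0)$. By \eqref{prop}, $U_\eps\to\rho$ pointwise on $\X_0\cap B_1$. By Lemma \ref{L-ball}(i),
\[
0\le U_\eps(x)\le C,\qquad U_\eps(x)\le U_\eps(\Pi_nx)+C|x-\Pi_nx|^\alpha,\qquad x\in B_1 .
\]
Letting first $\eps\to0$ and then $n\to\infty$, we see that $\limsup_{\eps\to0}U_\eps\le\rho$ on all of $B_1$. From \eqref{keps} and the semigroup law we also have
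\[
V_\eps\le te^{\nu t}+e^{\nu t}P_tV_\eps,\qquad t>0 .
\]
Divide by $V_\eps(0)$ and use the reverse Fatou lemma. This gives $\rho(\xi)\le e^{\nu t}P_t\rho(\xi)$ for $\xi\in\X_0\cap B_1$. Since $P_t\rho(\xi)=\rho(\xi)+\E\int_0^{t\wedge\tau_\xi}L\rho(X(s,\xi))ds$, differentiating at $t=0$ yields $\nu\rho(\xi)+L\rho(\xi)\ge0$. Take $\xi=re_1$ and let $r\uparrow1$. By \eqref{Lrho} we get $2\kappa\ge\Tr Q$, which contradicts \eqref{small}. Hence (a) holds.
\end{proof}

\section{Examples}\label{S-ex}

\subsection*{Ellipsoids for the Gross Laplacian}
Let $\kappa=0$ and $\OO=\{\scal{Ax}x<1\}$, where $A\neq0$ is bounded, self-adjoint and non-negative. The set $\OO$ may be unbounded. Take $\rho(x)=\chi(1-\scal{Ax}x)$, where $\chi$ is smooth, $\chi(s)=s$ for $s\ge-1$, and $\chi$ is negative on $(-\infty,0)$ and constant on $(-\infty,-2]$. Then Hypotheses \ref{H} hold for every $\alpha\in(0,1)$. On $\ol\OO$ the function $\rho$ is concave and $L\rho=-\Tr[QA]<0$. By Theorem \ref{T-geom}(i), estimate \eqref{Sch} holds for every $\alpha\in(0,1)$.

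For the unit ball and $\Tr Q=1$ the constant depends only on $\alpha$ and $\lambda$. With $\X=\R^n$ this is a Schauder estimate that is uniform both in the dimension and in the ellipticity ratio.

\subsection*{Balls in the Malliavin calculus}
Let $\kappa=1/2$ and $\dim\X=\infty$, so that $\Tr Q=\int_\X|x|^2d\mu$. By Theorem \ref{T-ball}, the global estimate \eqref{Sch} holds on $B_a$ exactly for those $\alpha\in(0,1)$ such that $\alpha<2\lambda_1(a)-2$. By Lemma \ref{L-ball}(iii) it holds whenever $a^2<2\Tr Q/(2+\alpha)$, and it fails for every $\alpha$ if $a^2\ge\Tr Q$. So a global Schauder estimate holds for some exponent if and only if $a^2<\Tr Q$. The local estimates of Theorem \ref{T-local} hold for every radius and every exponent.

\subsection*{Data that are regular only along $R(\X)$}
In the whole space it suffices that $f$ be uniformly continuous and H\"older continuous along $R(\X)$; see \cite{BF,CL,LR}. This is false even near a flat boundary. Let $\dim\X=\infty$, $\kappa=0$ and $\OO=\{\scal x{e_1}>0\}$. Choose disjoint sets $I_k\subseteq\{2,3,\dots\}$ with $4^k$ elements, and put
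\[
f(x):=\sum_{k\ge1}2^{-k\alpha/2}\min\Big\{1,\Big(\sum_{j\in I_k}q_j^{-1}\scal x{e_j}^2\Big)^{1/2}\Big\}.
\]
Then $f$ is bounded and uniformly continuous, and $|f(x+Rh)-f(x)|\le C|h|$. The function $m(t):=\E[f(W(t))]$ is continuous and vanishes at $0$. Looking at the term with $4^{-k}\le t<4^{1-k}$, we see that $m(t)\ge ct^{\alpha/4}$ for $t<1$.

Let $\zeta_r$ be the hitting time of $0$ by a real Brownian motion started at $r>0$. By independence, $Gf(rRe_1)=\int_0^\infty e^{-\lambda t}\PP(\zeta_r>t)m(t)dt$. Since $\partial_r^2\PP(\zeta_r>t)=2\partial_t\PP(\zeta_r>t)$,
\[
\frac{d^2}{dr^2}Gf(rRe_1)=-2\,\E\big[e^{-\lambda\zeta_r}m(\zeta_r)\big].
\]
As $\zeta_r$ has the law of $r^2\zeta_1$, this tends to $0$ as $r\to0$, and its modulus is at least $cr^{\alpha/2}$ for small $r$. So it is not $\alpha$-H\"older continuous near $r=0$.

\appendix

\section{A result about exit times}\label{S-app}

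The following facts are well known. For an open subset $D$ of a Hilbert space and a continuous path $\omega$, let $\tau(\omega):=\inf\{t\geq0:\omega(t)\notin D\}$ and $\ol\tau(\omega):=\inf\{t\geq0:\omega(t)\notin\ol D\}$.

\begin{prop}\label{P-exit}
\begin{enumerate}[\rm(i)]
\item If $\omega_n\to\omega$ locally uniformly and $\tau(\omega)=\ol\tau(\omega)$, then $\tau(\omega_n)\to\tau(\omega)$.
\item Let $\xi^q$ denote one of the processes $X(\cdot,q)$ or $q+Y$. Suppose that
\[
\liminf_{t\to0}\PP(\xi^q_t\notin\ol D)>0,\qquad q\in\partial D .
\]
Then $\tau(\xi^q)=\ol\tau(\xi^q)$ a.s., for every $q\in\ol D$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $t<\tau(\omega)$, the compact set $\omega([0,t])$ has positive distance from the complement of $D$, so $\tau(\omega_n)>t$ for large $n$. If $\omega(t)\notin\ol D$, then $\tau(\omega_n)\le t$ for large $n$. Hence
\[
\tau(\omega)\le\liminf_n\tau(\omega_n)\le\limsup_n\tau(\omega_n)\le\ol\tau(\omega).
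\]

(ii) For $q\in\partial D$ the event $\{\ol\tau(\xi^q)=0\}$ has positive probability, so it has probability one by Blumenthal's law. For general $q$, apply the strong Markov property at time $\tau(\xi^q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} Bignamini, D.A., Ferrari, S. {\it Schauder regularity results in separable Hilbert spaces}, eprint arXiv:2205.14388 (2022).

\bibitem{Bor} Borell, C. {\it Convex measures on locally convex spaces}, Ark. Mat. {\bf 12}, 239--252 (1974).

\bibitem{Bre} Breiman, L. {\it First exit times from a square root boundary}, Proc. Fifth Berkeley Sympos. Math. Statist. and Probability, vol. II, part 2, Univ. California Press, 9--16 (1967).

\bibitem{CDP} Cannarsa, P., Da Prato, G. {\it Infinite-dimensional elliptic equations with H\"older-continuous coefficients}, Adv. Differential Equations {\bf 1}, 425--452 (1996).

\bibitem{CL} Cerrai, S., Lunardi, A. {\it Schauder theorems for Ornstein--Uhlenbeck equations in infinite dimension}, J. Differential Equations {\bf 267}, 7462--7482 (2019).

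\bibitem{DGZ} Da Prato, G., Goldys, B., Zabczyk, J. {\it Ornstein--Uhlenbeck semigroups in open sets of Hilbert spaces}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 325}, 433--438 (1997).

\bibitem{DL10} Da Prato, G., Lunardi, A. {\it On the Dirichlet semigroup for Ornstein--Uhlenbeck operators in subsets of Hilbert spaces}, J. Funct. Anal. {\bf 259}, 2642--2672 (2010).

\bibitem{DL13} Da Prato, G., Lunardi, A. {\it Maximal $L^2$ regularity for Dirichlet problems in Hilbert spaces}, J. Math. Pures Appl. {\bf 99}, 741--765 (2013).

\bibitem{Don} Dong, H. {\it About smoothness of solutions of the heat equations in closed, smooth space-time domains}, Comm. Pure Appl. Math. {\bf 58}, 799--820 (2005).

\bibitem{GT} Gilbarg, D., Trudinger, N.S. {\it Elliptic partial differential equations of second order}, Classics in Mathematics, Springer-Verlag, Berlin, 2001.

\bibitem{Gro} Gross, L. {\it Potential theory on Hilbert space}, J. Funct. Anal. {\bf 1}, 123--181 (1967).

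\bibitem{KN} Kohn, J.J., Nirenberg, L. {\it Degenerate elliptic-parabolic equations of second order}, Comm. Pure Appl. Math. {\bf 20}, 797--872 (1967).

\bibitem{Kon} Kondrat'ev, V.A. {\it Boundary value problems for parabolic equations in closed regions}, Trudy Moskov. Mat. Ob\v s\v c. {\bf 15}, 400--451 (1966).

\bibitem{Kry} Krylov, N.V. {\it Lectures on elliptic and parabolic equations in H\"older spaces}, Graduate Studies in Mathematics, vol. 12, American Mathematical Society, Providence, RI, 1996.

\bibitem{LR} Lunardi, A., R\"ockner, M. {\it Schauder theorems for a class of (pseudo-)differential operators on finite- and infinite-dimensional state spaces}, J. Lond. Math. Soc. (2) {\bf 104}, 492--540 (2021).

\bibitem{Pie} Piech, M.A. {\it Regularity of the Green's operator on abstract Wiener space}, J. Differential Equations {\bf 12}, 353--360 (1972).

\bibitem{Pri} Priola, E. {\it Dirichlet problems in a half-space of a Hilbert space}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 5}, 257--291 (2002).

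\bibitem{PZ} Priola, E., Zambotti, L. {\it New optimal regularity results for infinite-dimensional elliptic equations}, Boll. Unione Mat. Ital. Sez. B (8) {\bf 3}, 411--429 (2000).

\bibitem{Tal} Talarczyk, A. {\it Dirichlet problem for parabolic equations on Hilbert spaces}, Studia Math. {\bf 141}, 109--142 (2000).

\bibitem{VM} Vishik, M.I., Marchenko, A.V. {\it Boundary value problems for second-order elliptic and parabolic operators on infinite-dimensional manifolds with boundary}, Math. USSR-Sb. {\bf 19}, 325--364 (1973).

\bibitem{Zho} Zhou, W. {\it Quasiderivative method for derivative estimates of solutions to degenerate elliptic equations}, eprint arXiv:1112.5689 (2011).

\end{thebibliography}
\end{document}
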